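# Spin Precession of Dirac Particles in Einstein-Gauss-Bonnet Gravity: The Strong-Field Case

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the spin precession of a Dirac particle bound to the four-dimensional Einstein-Gauss-Bonnet (EGB) black hole without expanding in the velocity, the field strength or the coupling $\xi$. We first show that the exact Dirac equation has solutions whose spin rotates uniformly for times exponentially long in $mM/\hbar$, at the geodetic frequency $\Omega_s$ up to $O(\hbar)$. We then prove that, for every orbit that is bound in general relativity and every black hole with $0\le\xi\le M^2$,

$$\partial_\xi\ln\Omega_s<-\frac{8M}{p^3}\Big(1-\frac{3M}{p}\Big),\qquad \partial_\xi\Delta\Phi<-\frac{12\pi M^2(1+e^2)}{p^4}.$$

Here $p$ and $e$ are the semi-latus rectum and eccentricity, and $\Delta\Phi$ is the precession angle per revolution. The constants $8$ and $12\pi$ are optimal. In the weak field the frequency shift is two to nine times the recent estimate $-4\xi M/r^3$. Finally, three frequencies of one nearly circular orbit determine $\xi$ uniquely, with no knowledge of the mass or radius. At equal relative accuracy, this improves the prospective sensitivity for A0620-00 by factors of about 5 to 15.

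## 1. Introduction

The Gauss-Bonnet term is the first higher-curvature correction to general relativity (GR) that keeps the field equations of second order [1]. Its regularized four-dimensional versions share a static black hole with one new parameter $\xi$ [2, 3]. Orbital and compact-object data constrain this parameter and strongly disfavor negative values [4, 5].

Fermionic spin offers another probe of this geometry. Maciel [6, 7] studied the Dirac equation on it and, through a Foldy-Wouthuysen expansion, found the fractional shift $\delta_\Omega=-4\xi M/r^3$ of the precession frequency. That calculation is non-relativistic, of leading order in $M/r$, and linear in $\xi$. It also holds both the radius and the angular momentum fixed, which a circular orbit cannot do when $\xi$ changes.

Classical spin transport is well understood. Marck's construction [8] reduces it to a quadrature in any static spherical metric [9, 10]. Aligned spins on circular EGB orbits were studied in [11], and the strong-deflection limit of the precession in [12]. These works do not determine the sign or size of the EGB shift on a general bound orbit. On the quantum side, spin transport follows from the Dirac equation semiclassically [13, 14] and enters the quantization rules [15]. The fine structure of black-hole quasibound states is known analytically for small $mM$ [16, 17].

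In this work we treat the exact background and obtain three results.

1. The Dirac equation has solutions that precess at the geodetic rate for exponentially long times.
2. The EGB shift obeys inequalities with optimal leading constants, valid for all eccentricities, down to the last stable GR orbit and up to the extremal black hole. This is the central result.
3. The coupling can be recovered exactly from frequencies alone.

The first combines Chandrasekhar's rotation of the radial equations [18] with standard WKB and quasimode methods. To our knowledge, the second and third have no earlier counterpart for this geometry.

Section 2 describes the geometry and its orbits, and Sec. 3 isolates the spin term of the Dirac Hamiltonian. Section 4 gives the results and the application to A0620-00, and Sec. 5 contains final remarks. The proofs are in Appendices A and B. We set $G=c=1$.

## 2. The Einstein-Gauss-Bonnet Background

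### 2.1 Static spherically symmetric geometry

The branch connected to GR is [2]

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{4M}{r(1+s)},\qquad s=\sqrt{1+\frac{8\xi M}{r^3}}. \tag{1}$$

Its outer horizon is at $r=M+\sqrt{M^2-\xi}$. The range $0\le\xi\le M^2$ therefore covers every black hole with non-negative coupling. As in [7], we use (1) as a fixed background.

### 2.2 Bound orbits

Let $E$ and $L$ be the energy and angular momentum per unit mass. We label an orbit by its turning points $r=p/(1\pm e)$. These are areal radii, so $(p,e)$ are invariant labels. In GR, stable bound orbits exist for

$$0\le e<1,\qquad p>(6+2e)M. \tag{2}$$

Define

$$\mu=\sqrt{f\Big(1+\frac{L^2}{r^2}\Big)},\qquad \omega=\frac{d\varphi}{dt}=\frac{Lf}{Er^2},\qquad w=\frac{Lf}{r^2+L^2}. \tag{3}$$

The motion occupies the well $\mu\le E$. A parallel-transported vector turns backwards at the rate $w$ relative to Marck's frame, which follows the orbit [8, 9]. With a bar denoting the time average over a radial period, set

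$$\Omega_\varphi=\overline{\omega},\qquad \Omega_s=\overline{\omega-w},\qquad \psi=\frac{\Omega_s}{\Omega_\varphi},\qquad \Delta\Phi=2\pi\psi. \tag{4}$$

The ratio $\psi$ is the precession invariant of [19].

## 3. Formalism

### 3.1 The Dirac equation in curved spacetime

We measure lengths and times in units of $M$ and energies in units of the particle mass $m$, and put $h=\hbar/(mM)$. The isotropic radius is defined by $d\rho/\rho=dr/(r\sqrt f)$. The Dirac equation reads $ih\,\partial_t\Psi=H\Psi$, with [20]

$$H=\beta\sqrt f+\tfrac12\{\mathcal F,-ih\,\boldsymbol\alpha\cdot\nabla\},\qquad \mathcal F=\rho\sqrt f/r. \tag{5}$$

Let $\mathcal Y_\kappa$ be the usual spinor harmonics, with $\kappa=-\ell-1$ for $j=\ell+\frac12$ and $\kappa=\ell$ for $j=\ell-\frac12$. Write

$$\Psi=\rho^{-1}\mathcal F^{-1/2}\,(R_1\mathcal Y_\kappa,\; iR_2\mathcal Y_{-\kappa}),\qquad dx=dr/f .$$

Then $(R_1,R_2)\in L^2(\mathbb R,dx)^2$ evolves with the self-adjoint operator

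$$H_\kappa=-ih\sigma_2\partial_x+\sqrt f\,\Big(\sigma_3+\frac{h\kappa}{r}\sigma_1\Big). \tag{6}$$

### 3.2 Exact separation of the spin term

In place of a Foldy-Wouthuysen series we use Chandrasekhar's rotation [18], $U=e^{-i\vartheta\sigma_2/2}$ with $\tan\vartheta=h\kappa/r$. It turns the last term of (6) into $\mu\sigma_3$, and the derivative produces the extra term $-\frac h2\,d\vartheta/dx$. Hence

$$U^\dagger H_\kappa U=-ih\sigma_2\partial_x+\mu\,\sigma_3+\frac h2\,\mathrm{sgn}(\kappa)\,w,\qquad L=h|\kappa|. \tag{7}$$

This identity is exact. At fixed $j$, the entire dependence on the spin orientation is multiplication by Marck's rate $w$.

## 4. Spin Dynamics around the Einstein-Gauss-Bonnet Black Hole

### 4.1 Quantum spin evolution

Consider the two members $j=\ell\pm\frac12$ of a fine-structure doublet. Their values of $L$ in (7) differ by $h$, which contributes $h\overline\omega$ to the energy splitting. The last term of (7) contributes $-h\overline w$. Appendix A makes this precise and controls the loss of probability from the well.

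**Result 1.** *Fix $\xi$ and a bound orbit that is either eccentric with simple turning points, or circular and stable. There are $c,C>0$ such that, for all small $h$, the Dirac equation has a normalized solution with*

$$\Big|\big\langle\Psi(t),\,g\,(\Sigma_1+i\Sigma_2)\Psi(t)\big\rangle-A_h[g]\,e^{i\Omega_ht}\Big|\le C|t|e^{-c/h}\sup|g|,\qquad \Omega_h=\Omega_s+O(h), \tag{8}$$

*for all $t$ and all bounded continuous $g(r)$. The amplitude $A_h[g]$ is independent of time and tends to $\overline{gA}$ as $h\to0$. The function $A(r)$ is continuous on the orbit and exceeds $\frac12$ at the turning points.*

Here $\boldsymbol\Sigma=\mathrm{diag}(\boldsymbol\sigma,\boldsymbol\sigma)$. Taking $g$ concentrated near periastron shows that the rotating polarization is of order one. For an electron near A0620-00, $h\approx4\times10^{-17}$.

### 4.2 The Gauss-Bonnet shift on a general bound orbit

We now restore $M$ and compare orbits with the same turning points. The difficulty is that $\xi$ changes $E$, $L$ and the time spent at each radius, and the radial period diverges at the boundary of (2). Appendix B shows that the redistribution along the orbit always lowers the precession, and bounds the remaining terms.

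**Result 2.** *Let $(p,e)$ satisfy (2). For every $0\le\xi\le M^2$ there is a stable bound EGB orbit with these turning points, and*

$$\frac{\partial\ln\Omega_s}{\partial\xi}<-\frac{8M}{p^3}\Big(1-\frac{3M}{p}\Big),\qquad \frac{\partial\psi}{\partial\xi}<-\frac{6M^2(1+e^2)}{p^4}. \tag{9}$$

*Neither the factor $8$ nor the factor $6$ can be increased. For $p\to\infty$ at fixed $e$, up to relative errors $O(M/p)$,*

$$\delta_\Omega\equiv\frac{\Omega_s(\xi)}{\Omega_s(0)}-1=-\frac{\xi M}{p^3}\Big[10+25e^2+\tfrac32e^4-2(1-e^2)^{3/2}\Big], \tag{10}$$

$$\frac{\psi(\xi)}{\psi(0)}-1=-\frac{4\xi M}{p^3}\Big(1+4e^2+\tfrac38e^4\Big). \tag{11}$$

Integrating (9) gives, for $0<\xi\le M^2$,

$$\frac{\Omega_s(\xi)}{\Omega_s(0)}<\exp\Big[-\frac{8\xi M}{p^3}\Big(1-\frac{3M}{p}\Big)\Big],\qquad \Delta\Phi(\xi)<\Delta\Phi(0)-\frac{12\pi\xi M^2(1+e^2)}{p^4}. \tag{12}$$

Since $p>6M$, the logarithmic frequency shift exceeds $4\xi M/p^3$ in magnitude on every orbit. The approximate angle shift $-12\pi\xi M^2/r^4$ of [7] becomes a strict bound.

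The bracket in (10) grows from $8$ at $e=0$ to $36.5$ as $e\to1$. The coefficient $-4$ of [7] is the circular value of (11). The frequency shift is twice as large because the orbital frequency falls by the same fraction.

### 4.3 Circular orbits

On a circular orbit $E^2=f^2/N$ with $N=f-rf'/2$, and $\Omega_\varphi^2=f'/2r$. Inserting (1) gives

$$\Omega_\varphi^2=\frac{M}{r^3}\,\frac{3-s}{s(1+s)},\qquad N=\Big(1-\frac{\Omega_s}{\Omega_\varphi}\Big)^2=1-\frac{3M}{rs}. \tag{13}$$

The radial epicyclic frequency satisfies $\Omega_r^2=\frac12ff''-f'^2+\frac{3ff'}{2r}$. Equivalently,

$$\Omega_r^2/\Omega_\varphi^2=4N+f\,r\partial_r\ln\Omega_\varphi^2 .$$

From $r\partial_rs=-3(s^2-1)/2s$ and (13),

$$r\partial_r\ln\Omega_\varphi^2=-\frac{3(1+s)(3-s^2)}{2s^2(3-s)},\qquad 3(1+s)f=3-s+4sN .$$

Therefore

$$4N-\frac{\Omega_r^2}{\Omega_\varphi^2}=\frac{3-s^2}{2s^2}+2N\,\frac{3-s^2}{s(3-s)}. \tag{14}$$

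The two fractions on the right have derivatives $-3/s^3$ and $-3(s^2-2s+3)/[s^2(3-s)^2]$. Both are negative for $0<s<3$, the range allowed by (13). So (14) has only one root there, and solving (13) gives the following.

**Result 3.** *The frequencies $\Omega_\varphi,\Omega_r,\Omega_s$ of one stable circular orbit determine $\xi$, $r$ and $M$. If $s\in(0,3)$ is the unique root of (14), then*

$$\xi=\frac{(s-1)(3-s)}{8s\,\Omega_\varphi^2},\qquad r^2=\frac{(1-N)(3-s)}{3(1+s)\,\Omega_\varphi^2},\qquad M=\frac{rs(1-N)}{3}. \tag{15}$$

In particular, the combination

$$\mathcal D=\frac{\Omega_r^2+\Omega_\varphi^2-2(\Omega_\varphi-\Omega_s)^2}{\Omega_\varphi^2}=12(1+N)\,\xi\,\Omega_\varphi^2+O(\xi^2) \tag{16}$$

vanishes in GR and is positive for every $\xi>0$. Related sum rules connect epicyclic frequencies to the Ricci tensor [21], and three-frequency inversions are familiar for the Kerr metric [22].

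### 4.4 Astrophysical sensitivity: the A0620-00 system

The estimate of [7] takes the mass and the orbital radius as known. If the radius is inferred from $\Omega_\varphi$, Eq. (13) gives

$$\psi\simeq\tfrac32(M\Omega_\varphi)^{2/3}\Big(1-\frac{4\xi M}{3r^3}\Big).$$

The mass of A0620-00 is $6.6\pm0.25\,M_\odot$ [23]. At $r=10M$, this uncertainty alone mimics $\xi\approx19M^2$, more than the whole black-hole range. Equation (16) avoids the problem.

Suppose that $\Omega_\varphi$, $\Omega_s$ and the periastron frequency $\Omega_\varphi-\Omega_r=k\Omega_\varphi$ are each measured with relative accuracy $\epsilon$. Since $\mathcal D=(1-k)^2+1-2(1-\psi)^2$, the worst-case linear error is

$$\delta\mathcal D=2\epsilon\max\{2k(1-k),\,4\psi(1-\psi)\}.$$

In GR the second entry is the larger, because $4N=2+2(1-k)^2\ge(2-k)^2$. Hence, around GR,

$$\delta\xi=\frac{2\psi(1-\psi)}{3(1+N)}\,\frac{r^3}{M}\,\epsilon\;\simeq\;\frac{r^2\epsilon}{2}\quad(r\gg M). \tag{17}$$

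This replaces the value $r^3\epsilon/4M$ of [7] and gains one power of $r/M$. The gain comes from the periastron advance, while the spin precession supplies the reference that eliminates $M/r$. For $M^2=9.53\times10^7\,\mathrm m^2$ and $\epsilon=10^{-4}$:

| $r/M$ | $\delta\xi$ from [7] (m²) | $\delta\xi$ from (17) (m²) | Ratio |
|---|---|---|---|
| 10 | $2.38\times10^6$ | $5.1\times10^5$ | 4.7 |
| 20 | $1.91\times10^7$ | $2.0\times10^6$ | 9.6 |
| 30 | $6.43\times10^7$ | $4.4\times10^6$ | 14.6 |

These are prospective sensitivities. They need two more frequencies than [7], and no such spin measurement exists.

Rotation of the black hole cannot produce a false signal if the vertical frequency $\Omega_\theta$ is also measured. For equatorial Kerr orbits with dimensionless spin $a_*$, the standard frequencies [22, 24] satisfy

$$\frac{\Omega_r^2+\Omega_\theta^2}{2\Omega_\varphi^2}=1-\frac{3M}{r}+2a_*\Big(\frac Mr\Big)^{3/2}=(1-\psi)^2 .$$

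Thus $\mathcal D$ vanishes for every $a_*$ once the middle term of its numerator is replaced by $\Omega_\theta^2$.

## 5. Final Remarks

A positive Gauss-Bonnet coupling slows the precession of a Dirac spin on every orbit that can be compared with GR at equal turning points. The bounds (9) quantify this for all black holes with $0\le\xi\le M^2$. Result 1 shows that the frequency is carried by long-lived solutions of the exact Dirac equation, and Result 3 turns it into a test that needs neither the mass nor the radius.

Some limits remain. The leading constants in (9) are optimal, but the dependence on eccentricity is not, as (10) and (11) show. The constants in (8) depend on the orbit. The inversion (15) assumes a static background and the circular limit, and its extension to rotating EGB black holes is open.

## Appendix A. Long-lived precessing solutions

### A.1 The doublet

Choose an integer $\ell$ with $h(\ell+\frac12)=L+O(h)$. Put $\kappa_+=-\ell-1$ and $\kappa_-=\ell$, so that $L_+-L_-=h$. By (7), the eigenvalue equations for $v=U^\dagger(R_1,R_2)$ are

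$$hv_1'=(\mathcal E+\mu)v_2,\qquad hv_2'=-(\mathcal E-\mu)v_1,\qquad \mathcal E=E_\pm\pm\tfrac h2w, \tag{A1}$$

with $\mu$ and $w$ evaluated at $L_\pm$. We solve them on a fixed interval $[x_1,x_2]$ that contains the classical well in its interior and on the rest of which $\mu>E$. We impose $v_1=0$ at both ends.

The substitution $v_1=\sqrt{\mathcal E+\mu}\,\zeta$ gives

$$h^2\zeta''+(P+h^2B)\zeta=0,\qquad P=\mathcal E^2-\mu^2,\qquad B=-\sqrt{\mathcal E+\mu}\,\big[(\mathcal E+\mu)^{-1/2}\big]'' . \tag{A2}$$

We use the following standard facts about (A2) [25, 26]. They hold uniformly when $P$ and $B$ depend smoothly on parameters in a compact set.

- **(W1)** Let $P$ be positive between two simple zeros and negative outside, and let $I=\int\sqrt P\,dx$ between the zeros. There is a continuous function of the parameters, equal to $I+O(h^2)$, that takes a value $\pi h(n+\frac12)$ exactly when a Dirichlet solution exists.
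- **(W2)** That solution is proportional to $P^{-1/4}[\cos S+O(h)]$, locally uniformly between the zeros, where $S=h^{-1}\int^x\sqrt P\,dx-\pi/4$ is measured from the left zero. The differentiated formula also holds. The norm outside a compact subinterval is small as $h\to0$ when that subinterval nearly fills the well.
- **(W3)** Let $P$ have a nondegenerate maximum close to zero and be negative away from it. The nodeless solution occurs at $\max P=h\sqrt{-P''/2}+O(h^2)$. After rescaling by $\sqrt h$, it converges to a Gaussian.

For an eccentric orbit, take $\mathcal E=E+\eta w$ and regard $I$ as a smooth function of $(E,L,\eta)$. Along the orbit $dt=E\,dx/\sqrt P$ and $\mu\,\partial_L\mu=E\omega$. The first variation at $\eta=0$ is therefore

$$\delta I=\int_0^{T/2}(\delta E+w\,\delta\eta-\omega\,\delta L)\,dt, \tag{A3}$$

where $T$ is the radial period.

Choose $n$ with $\pi h(n+\frac12)=I(E,L,0)+O(h)$. Since $\partial_EI=T/2>0$, (W1) gives eigenvalues $E_\pm=E+O(h)$ with this same $n$. The two members differ by $\delta L=\delta\eta=h$. Subtracting their quantization conditions yields

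$$E_+-E_-=h\,\overline{\omega-w}+O(h^2). \tag{A4}$$

For a circular orbit, the first variation of $\max P$ is $2E(\delta E+w\,\delta\eta-\omega\,\delta L)$, and the two values of $P''$ differ by $O(h)$. So (W3) gives (A4) again. We set $\Omega_h=(E_+-E_-)/h$.

### A.2 Extension to the black-hole exterior

There are $d,c_0>0$ with $\mu-|\mathcal E|\ge c_0$ on $[x_1,x_1+3d]$. For a real normalized solution, (A1) implies there that

$$h(v_1v_2)'=(\mu+\mathcal E)v_2^2+(\mu-\mathcal E)v_1^2\ge c_0|v|^2\ge2c_0|v_1v_2| .$$

Thus $v_1v_2$ starts from zero and grows at least like $e^{2c_0x/h}$. Its minimum on $[x_1+2d,x_1+3d]$ is at most $1/(2d)$ by normalization. Hence

$$\int_{x_1}^{x_1+d}|v|^2dx\le\frac h{c_0}(v_1v_2)(x_1+d)\le\frac{h}{2c_0d}\,e^{-2c_0d/h}.$$

The same estimate holds at $x_2$.

Now cut off the eigenfunctions smoothly within distance $d$ of the ends and normalize them, as in the usual quasimode construction [27]. This gives spinors $\Phi_\pm$ on the whole exterior with $\|(H-E_\pm)\Phi_\pm\|\le Che^{-c/h}$. By Duhamel's formula,

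$$\big\|e^{-iHt/h}\Phi_\pm-e^{-iE_\pm t/h}\Phi_\pm\big\|\le C|t|e^{-c/h}. \tag{A5}$$

### A.3 The polarization

Give $\Phi_\pm$ the angular momentum $j_z=\ell\pm\frac12$, and take $\Psi(0)=(\Phi_++\Phi_-)/\sqrt2$. The operator $\Sigma_1+i\Sigma_2$ raises $j_z$, so only its matrix element from $\Phi_-$ to $\Phi_+$ survives.

The lower components have orbital momenta $\ell\pm1$ and do not contribute. The upper harmonics are $Y_{\ell\ell}\!\uparrow$ and $(\sqrt{2\ell}\,Y_{\ell\ell}\!\downarrow-Y_{\ell,\ell-1}\!\uparrow)/\sqrt{2\ell+1}$. With (A5), this proves (8), where

$$A_h[g]=\sqrt{\frac{2\ell}{2\ell+1}}\int g\,R_1^+R_1^-\,dx .$$

It remains to find the limit of $A_h[g]$. For an eccentric orbit, (W2) gives

$$v^\pm\simeq\sqrt{2/T}\;P^{-1/4}\big(\sqrt{E+\mu}\,\cos S_\pm,\;-\sqrt{E-\mu}\,\sin S_\pm\big).$$

The variation (A3), taken up to the point $x$, shows that

$$S_+-S_-\to\delta(x)=\int_0^{t(x)}(\Omega_s+w-\omega)\,dt .$$

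This phase vanishes at both turning points. With $\tan\vartheta=L/r$, undoing the rotation gives

$$R_1^\pm=v_1^\pm\cos\tfrac\vartheta2\pm v_2^\pm\sin\tfrac\vartheta2+O(h)|v^\pm| .$$

Terms oscillating with $S_++S_-$ integrate to zero in the limit. Hence $A_h[g]\to\overline{gA}$, with

$$A=\frac{(\mu+E\cos\vartheta)\cos\delta-\sqrt P\,\sin\vartheta\,\sin\delta}{2E}.$$

At a turning point this equals $\cos^2(\vartheta/2)>\frac12$.

For a circular orbit, the two Gaussians of (W3) have centers $O(h)$ apart, and $v_2^\pm\to0$ in norm. So $A=\cos^2(\vartheta/2)$ there too. This proves Result 1.

## Appendix B. Bounds on the Gauss-Bonnet shift

Set $M=1$, $u=1/r$, $a=(1-e)/p$ and $b=(1+e)/p$. Condition (2) gives $p>6$ and $b<\frac14$.

Primes now denote $u$-derivatives, and dots denote $\xi$-derivatives at fixed $u,a,b$. Subscripts $a,b$ denote values at the turning points. Square brackets denote divided differences, confluent when $e=0$. A divided difference of order $k$ equals the $k$-th derivative at an intermediate point divided by $k!$.

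### B.1 The metric function

Let $F=1-f$, $G=\dot f$, $\gamma=G/f$ and $z=\xi u^3\le\frac1{64}$. In terms of the Catalan numbers $C_n$,

$$F=2u\sum_{n\ge0}C_n(-2z)^n,\qquad G=4u^4\,(1-8z+60z^2-448z^3+\cdots).$$

These series and their first three $u$-derivatives alternate. We have $C_{n+1}<4C_n$, and $(n+1)C_{n+1}\le4nC_n$ for $n\ge1$. It follows that the nonzero terms decrease in modulus, except for the first step of $G'''$. For that series,

$$\frac{G'''}{96u}\ge1-70z+1800z^2-32032z^3\ge1-70z+1299z^2>0 .$$

Hence, for $0<u\le\frac14$,

$$\begin{gathered}
\tfrac{31}{16}u\le F\le2u,\quad 2(1-8z)\le F'\le2,\quad -48\xi u^2\le F''\le0,\quad -96\xi u\le F'''\le0,\\
4u^4(1-8z)\le G\le4u^4,\quad G'\ge16u^3(1-14z),\quad G''>0,\quad G'''>0.
\end{gathered} \tag{B1}$$

In particular $uG'>2G$, so $\gamma/u^2$ is increasing. Also $f\ge\frac12$, and $fu^2$ is increasing. We will use three further consequences:

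$$f_b\,\gamma[a,b]\ge G[a,b]\ge\frac{16(1+e^2)}{p^3}\Big(1-\frac{7b}8\Big),\qquad \frac{f_b}{f_a}\ge1-\frac{6e}p\ge1-e,\qquad \lambda\equiv1-8b^3\ge1-\frac b2. \tag{B2}$$

### B.2 Existence of the orbit

Put $q=1/L^2$ and $y=u^2/(q+u^2)$. The turning-point conditions are

$$E^2(1-y_a)=f_a,\qquad E^2(1-y_b)=f_b, \tag{B3}$$

and they give

$$q+a^2=\frac{(a+b)f_b}{F[a,b]}. \tag{B4}$$

At $\xi=0$, $q=(p-3-e^2)/p^2>0$. As $\xi$ grows, $f_b$ increases and $F[a,b]$ decreases, so $\dot q>0$. By (B1),

$$q\le\tfrac87\,b f_b\le\tfrac87\,b\big(1-\tfrac{31}{16}b\big)<\tfrac16. \tag{B5}$$

The orbit equation $(du/d\varphi)^2=qE^2-f(q+u^2)$ factorizes as

$$\Big(\frac{du}{d\varphi}\Big)^2=(u-a)(b-u)\,Q(u),\qquad Q=1-W[a,b,u],\qquad W=(q+u^2)F .$$

By (B1), the function $-\dot W=(q+u^2)G-\dot qF$ has positive second and third derivatives. Therefore $\dot Q>0$ and $\dot Q'>0$. At $\xi=0$, $Q=1-2(a+b+u)>0$ on $[a,b]$ by (2). So $Q>0$ for all $0\le\xi\le1$, and the orbit exists and is stable.

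Moreover,

$$W'''=(q+u^2)F'''+6uF''+6F'\ge12-480z-24q>0 ,$$

so $Q'<0$. It follows that **both $Q^{-1/2}$ and $\dot Q/Q$ increase with $u$.**

### B.3 Differentiation with respect to the coupling

With $u=(1+e\cos\chi)/p$ we have $d\varphi=Q^{-1/2}d\chi$. Let $\langle\cdot\rangle$ be the normalized average with this weight. Equations (3) and (4) become

$$\psi=1-\langle\nu\rangle,\quad \nu=E(1-y),\qquad \Omega_\varphi^{-1}=\Big\langle\frac{E\sqrt q}{fu^2}\Big\rangle .$$

For any $g$,

$$\partial_\xi\langle g\rangle=\langle\dot g\rangle-\tfrac12\mathrm{Cov}(g,\dot Q/Q). \tag{B6}$$

Both averaged functions above decrease with $u$. By Chebyshev's integral inequality, the last term of (B6) is non-negative for each of them.

Differentiating (B3) gives

$$\Lambda\equiv\frac{\dot q}q=\frac{\gamma[a,b]}{y[a,b]},\qquad \frac{2\dot E}E=\gamma_a-\Lambda y_a=\gamma_b-\Lambda y_b. \tag{B7}$$

Since $\gamma/y$ is increasing, $\dot E\le0$. As $E<1$ at $\xi=0$, we have $E<1$ and $\psi>0$ throughout. Define

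$$K=\Lambda(1-y_b)=\frac{f_b\,\gamma[a,b]}{F[a,b]},\qquad Z=E^2\big(\langle y\rangle-\tfrac12y_a\big).$$

By (B7),

$$\dot\nu=\nu\Big[\tfrac12\gamma_a+\Lambda\big(y-\tfrac12y_a\big)\Big],\qquad \partial_\xi\ln(E\sqrt q)=\tfrac12(K+\gamma_b).$$

The bracket is positive, $\nu\ge f_b/E$, and $\gamma\le\gamma_b$. So (B6) yields

$$-E\dot\psi\ge\tfrac12f_b\gamma_a+KZ,\qquad -\partial_\xi\ln\Omega_\varphi\ge\tfrac12(K-\gamma_b). \tag{B8}$$

To bound $Z$, note that the weight increases with $u$, so $\langle u^2\rangle\ge(1+e^2/2)/p^2$. Since $y$ is concave in $u^2$, it lies above its chord. Hence

$$\langle y\rangle\ge y_a+\theta\,(y_b-y_a),\qquad \theta=\tfrac12-\tfrac e8 .$$

Using (B3) and (B4), we obtain

$$Z\ge F[a,b]\left[\frac{E^2}{f_b}\,\frac{a^2}{2(a+b)}+\theta\,(b-a)\right]. \tag{B9}$$

### B.4 The precession angle

Inserting (B9) into (B8), and using $E<1$ and (B2), gives

$$-\dot\psi\ge\theta G_b+\frac e8\frac{f_b}{f_a}G_a+\frac E{f_b}\frac{a^2\,G[a,b]}{2(a+b)} .$$

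By (B5) and (B1),

$$\frac{E^2}{f_b^2}=\frac{1+b^2/q}{f_b}\ge\frac{1+7b/8}{1-31b/16}.$$

Consequently,

$$\Big(1-\frac{7b}8\Big)^2\frac{E^2}{f_b^2}\ge\frac{1-7b/8}{1-31b/16}\Big(1-\frac{49b^2}{64}\Big)\ge(1+b)\Big(1-\frac b5\Big)\ge\Big(1+\frac b3\Big)^2 .$$

With (B1) and (B2), we find

$$-p^4\dot\psi\ge\Big(1-\frac b2\Big)T_1+\Big(1+\frac b3\Big)T_2,$$

where

$$T_1=\Big(2-\frac e2\Big)(1+e)^4+\frac e2(1-e)^5,\qquad T_2=4(1-e)^2(1+e^2).$$

The right side is affine in $b$, so it suffices to compare it with $6(1+e^2)$ at the two endpoints. At $b=0$ the difference is

$$10e^2+2e^4-\tfrac12e^2(1-e)^4\ge0 .$$

At $b=\frac14$ it is

$$\Big(\frac1{12}-\frac53e+\frac{443}{48}e^2\Big)+\frac{e^3(2-e)}{24}+\frac{7e^5(4-e)}{16}>0,$$

because the quadratic has discriminant $-43/144$. Since $b>0$, this proves the second inequality in (9).

### B.5 The precession frequency

Using $E-E^2\le\frac12(1-E^2)$ and (B3),

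$$E\psi\le\tfrac12(1-E^2)+E^2\langle y\rangle=\tfrac12F_a+Z\le a+Z .$$

By (B9) and $E^2\ge f_b$, we have $Z\ge\lambda(1+2e)/(2p)$. Hence $a+Z\ge3\lambda/(2p)$. Also $2aK\ge f_b\gamma_a$, since $F[a,b]\le2$ and $\gamma/u$ is increasing. Thus (B8) gives

$$-\frac{\dot\psi}\psi\ge K-\frac{2aK-f_b\gamma_a}{2(a+Z)}\ge K-\frac{p\,(2aK-f_b\gamma_a)}{3\lambda}.$$

Adding the bound on $\Omega_\varphi$ from (B8),

$$-\partial_\xi\ln\Omega_s\ge K\Big[\frac32-\frac{2(1-e)}{3\lambda}\Big]+\frac{p\,f_b\gamma_a}{3\lambda}-\frac{\gamma_b}2 .$$

From (B1) and (B2),

$$p^3K\ge8(1+e^2)\Big(1-\frac{7b}8\Big),\quad \frac1\lambda\le1+\frac{4b}7,\quad p^4f_b\gamma_a\ge4\lambda(1-e)^4\Big(1-\frac{6e}p\Big),\quad \gamma_b\le8b^4 .$$

We substitute these and drop the positive $b^2$ term. The terms linear in $b$ from the first product are bounded using $\frac{35}6+\frac{14}3e+\frac{64}{21}(1-e)\le9+2e$. This leaves

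$$-p^3\partial_\xi\ln\Omega_s\ge8+\tfrac{44}3e^2+\tfrac43e^4-\frac1p\Big[(1+e)(13+14e+21e^2+6e^3)+8e(1-e)^4\Big].$$

Since $8e(1-e)^4<1$ and $e^3\le e^2$, the bracket is at most $14+27e+62e^2+6e^4$. Since $p>6$, we have $\frac{44}3e^2+\frac43e^4\ge(88e^2+8e^4)/p$. Therefore

$$-p^3\partial_\xi\ln\Omega_s\ge8-\frac{14+27e-26e^2}p>8-\frac{24}p .$$

This is the first inequality in (9).

### B.6 The weak-field limit

Fix $e$, let $p\to\infty$, and write $X=e\cos\chi$. Up to relative errors $O(1/p)$, uniformly in $0\le\xi\le1$, the weight is constant in $\chi$ and

$$y=\frac{(1+X)^2}p,\qquad \psi=\frac3{2p},\qquad \Lambda=K=\frac{8(1+e^2)}{p^3},\qquad \frac{\dot Q}Q=\frac{4(6+e^2+4X+X^2)}{p^3}.$$

For $g=\nu$, the two terms of (B6) are $(6+16e^2+2e^4)/p^4$ and $(8e^2+e^4/4)/p^4$. Their sum gives (11).

For the orbital frequency, (B6) reads to the same accuracy

$$-\partial_\xi\ln\Omega_\varphi=\tfrac12K+\tfrac12\Big(\langle\dot Q/Q\rangle-\overline{\dot Q/Q}\Big).$$

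The Kepler time averages are $\overline{1+X}=1-e^2$ and $\overline{(1+X)^2}=(1-e^2)^{3/2}$. They give

$$-\partial_\xi\ln\Omega_\varphi=\frac{6+9e^2-2(1-e^2)^{3/2}}{p^3}.$$

Adding this to $-\dot\psi/\psi$ gives (10). At $e=0$, the limits are $-p^3\partial_\xi\ln\Omega_s\to8$ and $-p^4\dot\psi\to6$, so both constants in (9) are optimal. This completes the proof of Result 2.

## References

1. D. Lovelock, J. Math. Phys. **12** (1971) 498.
2. D. Glavan and C. Lin, Phys. Rev. Lett. **124** (2020) 081301.
3. P. G. S. Fernandes, P. Carrilho, T. Clifton and D. J. Mulryne, Class. Quantum Grav. **39** (2022) 063001.
4. T. Clifton, P. Carrilho, P. G. S. Fernandes and D. J. Mulryne, Phys. Rev. D **102** (2020) 084005.
5. C. Charmousis, A. Lehébel, E. Smyrniotis and N. Stergioulas, JCAP **02** (2022) 033.
6. E. Maciel, "Dynamics for spin-1/2 particles in Einstein-Gauss-Bonnet gravity," arXiv:2604.08202.
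7. E. Maciel, "Dynamics for spin-1/2 particles in Einstein-Gauss-Bonnet gravity II: non-relativistic case," arXiv:2609.12279.
8. J.-A. Marck, Proc. R. Soc. Lond. A **385** (1983) 431.
9. V. Witzany and G. A. Piovano, arXiv:2308.00021.
10. X. Pang, Q. Jiang, Y. Xiang and G.-M. Deng, arXiv:2410.04323.
11. Y.-P. Zhang, S.-W. Wei and Y.-X. Liu, Universe **6** (2020) 103.
12. J. Geng, Y. Xiang, Q. Jiang and X. Pang, arXiv:2607.25617.
13. H. Spohn, arXiv:quant-ph/9911065; J. Bolte and R. Glaser, arXiv:math-ph/0212028.
14. M. A. Oancea and A. Kumar, arXiv:2212.04414.
15. S. Keppeler, arXiv:quant-ph/0212082.
16. S. R. Dolan and D. Dempsey, arXiv:1504.03190.
17. G.-S. Chen, C.-B. Yang, S.-S. Bao, Y.-L. Wu and H. Zhang, arXiv:2607.08258.
18. S. Chandrasekhar, *The Mathematical Theory of Black Holes*, Oxford University Press (1983), Ch. 10.
19. S. Akcay, D. Dempsey and S. R. Dolan, Class. Quantum Grav. **34** (2017) 084001.
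20. Y. N. Obukhov, Phys. Rev. Lett. **86** (2001) 192.
21. R. S. S. Vieira, W. Kluźniak and M. Abramowicz, arXiv:1701.08873; J. F. M. Delgado, arXiv:2207.08847.
22. A. Ingram and S. Motta, Mon. Not. R. Astron. Soc. **444** (2014) 2065.
23. A. G. Cantrell et al., Astrophys. J. **710** (2010) 1127.
24. S. R. Dolan et al., Phys. Rev. D **89** (2014) 064011.
25. F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press (1974), Chs. 11 and 13.
26. B. Simon, Ann. Inst. H. Poincaré A **38** (1983) 295.
27. G. Holzegel and J. Smulevici, Anal. PDE **7** (2014) 1057.
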